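\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\BF}{\text{Berge-}\mathcal{F}}

\title{Saturation Exponents for Berge Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mF$ be a finite family of $r$-uniform hypergraphs and let $k\geq r$. A Berge copy of $F\in\mF$ is obtained by enlarging the edges of $F$ to distinct $k$-sets. The saturation number $\sat_k(n,\BF)$ is the smallest size of an $n$-vertex $k$-uniform hypergraph that is maximal subject to containing no such copy. For a forbidden graph, this number is either bounded or linear. We show that for all $k\geq r\geq 3$ and every rational $\alpha\in[1,r-1]$, some finite family $\mF$ has
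\[
\sat_k(n,\BF)=\Theta(n^\alpha).
\]
The case $k=r$ is ordinary hypergraph saturation, where no other positive rational exponent is possible. The proof encodes an arbitrary Tur\'an problem as a saturation problem. Furthermore, we show that two forbidden hypergraphs suffice when $r$ is large, and we prove the conjectured bound $\sat_k(n,\BF)=O(n^{r-1})$ for families with large vertex cover number.
\end{abstract}

\section{Introduction}

The first question to ask about an extremal function is how fast it grows. Let $\mF$ be a family of $k$-uniform hypergraphs, or \textbf{$k$-graphs}. A $k$-graph is \textbf{$\mF$-saturated} if it contains no member of $\mF$ and loses this property whenever an edge is added. Among the $\mF$-saturated $k$-graphs on $n$ vertices, the largest number of edges is the \textbf{Tur\'an number} $\ex_k(n,\mF)$, and the smallest is the \textbf{saturation number} $\sat_k(n,\mF)$.

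Tur\'an numbers of finite families have many different growth rates. Frankl~\cite{F86} realized every rational exponent $\gamma\geq1$ using hypergraphs, and Bukh and Conlon~\cite{BC18} realized every rational exponent between $1$ and $2$ using graphs. Saturation numbers, whose study goes back to Erd\H{o}s, Hajnal and Moon~\cite{EHM64} and Bollob\'as~\cite{B65}, have appeared to be much more rigid. For a finite family of graphs they are bounded or linear, by work of K\'aszonyi and Tuza~\cite{KT86}. For a finite family of $k$-graphs, Pikhurko~\cite{P99} proved
\begin{equation}\label{eq pikhurko}
\sat_k(n,\mF)=O(n^{k-1}).
\end{equation}
Tuza~\cite{T92} showed that the related weak saturation numbers always have integer exponents. Behague~\cite{B18} found finite families for which $\sat_k(n,\mF)/n^{k-1}$ has no limit, but we know of no published finite family with a non-integer saturation exponent.

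We work in the more general setting of Berge hypergraphs~\cite{GP17,EGMT19}. Let $F$ be an $r$-graph and $k\geq r$. A $k$-graph $\mH$ contains a \textbf{Berge-$F$} if $V(F)$ can be embedded in $V(\mH)$ so that some injection $\phi:E(F)\to E(\mH)$ has $e\subseteq\phi(e)$ for every $e$. We write $\sat_k(n,\BF)$ for the saturation number when Berge-$F$ is forbidden for all $F\in\mF$. If $k=r$, this is just $\sat_k(n,\mF)$.

English, Gordon, Graber, Methuku and Sullivan~\cite{EGGMS19} introduced Berge saturation for graphs and conjectured that it is at most linear. English, Kritschgau, Nahvi and Sprangel~\cite{EKNS} found the asymptotics for cliques (see~\cite{CHX} for an exact result) and verified linearity for two further classes of graphs. The conjecture was recently proved for every single graph.

\begin{theorem}[Xie~\cite{X26}]
If $F$ is a graph with at least one edge and $k\geq 2$, then $\sat_k(n,\text{Berge-}F)=O(n)$.
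\end{theorem}

For hypergraphs, English, Gerbner, Methuku and Tait proposed the following bound and showed that tight paths attain it.

\begin{conjecture}[\cite{EGMT19}]\label{conjecture EGMT}
If $3\leq r<k$ and $F$ is an $r$-graph, then $\sat_k(n,\text{Berge-}F)=O(n^{r-1})$.
\end{conjecture}

Our main theorem shows that the rigidity seen for graphs disappears as soon as $r=3$.

\begin{theorem}\label{theorem main}
Let $k\geq r\geq 3$ and let $\alpha\in[1,r-1]$ be rational. There is a finite family $\mF$ of $r$-graphs such that
\[
\sat_k(n,\BF)=\Theta(n^\alpha).
\]
\end{theorem}

No exponent lies strictly between $0$ and $1$ (Observation~\ref{observation gap}). Together with \eqref{eq pikhurko}, Theorem~\ref{theorem main} therefore determines all positive rational exponents of ordinary saturation numbers of finite families, in every uniformity $k\geq3$.

We deduce Theorem~\ref{theorem main} from a result that converts Tur\'an problems into saturation problems.

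\begin{theorem}\label{theorem transfer}
Let $k\geq r\geq 3$ and $q\geq 2$. Let $\mG$ be a finite family of $q$-graphs with unbounded Tur\'an number, and let $g(x)$ be the least $m$ with $\ex_q(m,\mG)\geq x$. There are a finite family $\mF$ of $r$-graphs and constants $c,C>0$ such that, for all large $n$,
\[
c\left(n+g(cn)^{r-1}\right)\leq\sat_k(n,\BF)\leq C\left(n+g(n)^{r-1}\right).
\]
\end{theorem}

The two bounds are Theorems~\ref{theorem lower} and~\ref{theorem upper}. Frankl's theorem~\cite{F86} states that for every rational $\gamma\geq1$ there are $q$ and $\Lambda\subseteq\{0,\dots,q-1\}$ such that the largest $q$-graph on $m$ vertices with all pairwise intersection sizes in $\Lambda$ has $\Theta(m^\gamma)$ edges. (For $\gamma=1$ take $q=2$ and $\Lambda=\{0\}$.) This is the Tur\'an problem for a finite family of two-edge $q$-graphs, and it has $g(x)=\Theta(x^{1/\gamma})$. Taking $\gamma=(r-1)/\alpha$ gives Theorem~\ref{theorem main}.

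Other choices of $\mG$ are also of interest. Ruzsa and Szemer\'edi~\cite{RS78} proved that the family of $3$-graphs with three edges on at most six vertices has Tur\'an number $o(m^2)$ and at least $m^{2-o(1)}$. Hence some finite family of $3$-graphs has saturation number both $\omega(n)$ and $n^{1+o(1)}$, which is not of the order of any power of $n$. Similarly, there is a finite family of $3$-graphs whose saturation number is $\Theta(n^{8/5})$ if and only if $\ex_2(m,C_8)=\Theta(m^{5/4})$.

The families in Theorem~\ref{theorem main} can be large. Our next result shows that two members are enough if we allow the uniformity to grow.

\begin{theorem}\label{theorem two}
Let $\alpha>1$ be rational and let $j\geq0$ be an integer. For every sufficiently large $r$, there is a family $\mF$ consisting of two $r$-graphs such that
\[
\sat_{r+j}(n,\BF)=\Theta(n^\alpha).
\]
\end{theorem}

We do not settle Conjecture~\ref{conjecture EGMT}, but our final result proves it in a range that includes all the families used for Theorem~\ref{theorem main}. The \textbf{vertex cover number} $\beta(F)$ is the least size of a set meeting every edge of $F$. For a single graph, the following is due to English, Gerbner, Methuku and Tait~\cite{EGMT19}.

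\begin{theorem}\label{theorem cover}
Let $k\geq r\geq2$, and let $\mF$ be a finite nonempty family of $r$-graphs with $\beta(F)\geq k-r+3$ for all $F\in\mF$. Then $\sat_k(n,\BF)=O(n^{r-1})$.
\end{theorem}

\subsection{Definitions and organization}

Forbidden hypergraphs have at least one edge and no isolated vertices. In a Berge-$F$, we call the images of the vertices of $F$ the \textbf{core vertices}, and we say that $\phi(e)$ \textbf{plays} $e$. A set is \textbf{covered} in $\mH$ if it lies in an edge of $\mH$. We abbreviate $S\cup\{x\}$ to $S+x$, and write $K_\ell^{(r)}$ for the complete $r$-graph on $\ell$ vertices. Throughout, $n$ is large, and implicit constants may depend on all fixed parameters.

A \textbf{sunflower} is a family of distinct sets whose pairwise intersections all equal one set, the \textbf{kernel}. The remaining parts of the sets are the \textbf{petals}. By the lemma of Erd\H{o}s and Rado~\cite{ER60}, sufficiently many distinct sets of a fixed size contain a sunflower with any prescribed number of petals. We also use the standard fact that a digraph with $s$ vertices and out-degrees at most $\Delta$ has an independent set of size at least $s/(2\Delta+1)$.

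Sections~\ref{section lower} and~\ref{section upper} contain the lower and upper bounds of Theorem~\ref{theorem transfer}. Theorems~\ref{theorem two} and~\ref{theorem cover} are proved in Section~\ref{section further}, and the proof of Theorem~\ref{theorem cover} is independent of the rest of the paper. Section~\ref{section conclusion} poses an open problem.

\section{Lower bound}\label{section lower}

We start with two observations. The counting in the second one is taken from~\cite{EGMT19}.

\begin{observation}\label{observation gap}
The function $\sat_k(n,\BF)$ is either $O(1)$ or $\Omega(n)$.
\end{observation}

\begin{proof}
Suppose some saturated $k$-graph on $n$ vertices has at most $n/k-1$ edges. It has at least $k$ isolated vertices, so by symmetry it remains saturated when any number of isolated vertices is added.
\end{proof}

\begin{observation}\label{observation generic}
Let $F_0\in\mF$, $e_0\in E(F_0)$ and $t\geq1$. Suppose that, apart from $e_0$, every edge of every member of $\mF$ shares at least $t$ vertices with another edge of that member. Then there is $\eta>0$ with the following property. If $\mH$ is a $\BF$-saturated $k$-graph with $n$ vertices and at most $\eta n^t$ edges, then at least half of all $k$-sets $h$ are non-edges that play $e_0$ in a Berge-$F_0$ in $\mH+h$.
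\end{observation}

\begin{proof}
At most $\eta n^t\binom kt n^{k-t}$ of the $k$-sets contain a covered $t$-set, and this is at most $\frac12\binom nk$ for small $\eta$. Any other $k$-set $h$ is a non-edge, so it plays some edge $e$ in a forbidden Berge copy in $\mH+h$. No $t$ vertices of $e$ are covered in $\mH$, so $e=e_0$.
\end{proof}

For the rest of this section and the next, fix $k,r,q,\mG$ and $g$ as in Theorem~\ref{theorem transfer}, and write $\ex(m)=\ex_q(m,\mG)$. Since $\ex(m)$ is unbounded, there are $\mG$-free sunflowers with any number $s$ of petals, so $\ex(qs)\geq s$. It follows that
\begin{equation}\label{eq linear}
m\leq q(\ex(m)+1)\qquad\text{and}\qquad g(n)\leq qn.
\end{equation}

The family below forces a linear number of vertices of a sparse saturated hypergraph to carry sets of $q$ labels. These sets must form a $\mG$-free $q$-graph, so many labels are needed. Many $(r-1)$-sets of labels must in turn be covered by edges.

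\begin{construction}\label{construction family}
Let $\ell=2k^2$, and let $L\geq2$ be an integer. Let $J$ be the union of two complete $r$-graphs on vertex sets $Q$ and $Q'$, where $|Q|=\ell$, $|Q'|=\ell+1$ and $|Q\cap Q'|=1$. Fix disjoint $(r-2)$-sets $S_1,\dots,S_{r-1}\subseteq Q\setminus Q'$ and an $(r-1)$-set $S'\subseteq Q'\setminus Q$.

Let $\mG^*$ consist of the members of $\mG$, the multi-hypergraph formed by two copies of one $q$-set, and the hypergraph formed by one $(q+1)$-set. The family $\mF_L$ has the following members.
\begin{enumerate}
\item For $0\leq i<\ell$, the union $D_i$ of $L$ copies of $K_\ell^{(r)}$ whose vertex sets form a sunflower with kernel of size $i$.
\item For $G\in\mG^*$, the $r$-graph $F(G)$ obtained from $J$ by adding the vertices of $G$, a new vertex $x_A$ for each edge $A$ of $G$, and the edges
\[
S'+x_A\quad\text{and}\quad S_1+x_A+w\qquad(A\in E(G),\ w\in A).
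\]
\item The $r$-graph $F_0$ obtained from $J$ by adding new vertices $x_1,\dots,x_r,z$, disjoint $q$-sets $A_1,\dots,A_{r-1}$ of further new vertices, and the edges
\begin{align*}
&S'+x_i &&(i\in[r]),\\
&S_i+x_i+w &&(i\in[r-1],\ w\in A_i),\\
&\{z,w_1,\dots,w_{r-1}\} &&(w_1\in A_1,\dots,w_{r-1}\in A_{r-1}),\\
&e_0=\{x_1,\dots,x_r\}.
\end{align*}
\end{enumerate}
\end{construction}

Replacing $S_1$ by any other $(r-2)$-subset of $Q\setminus Q'$ does not change $F(G)$ up to isomorphism. Also, since $q\geq2$, Observation~\ref{observation generic} applies to $\mF_L$ with $t=r-1$.

\begin{lemma}\label{lemma few cliques}
In a Berge-$\mF_L$-free $k$-graph, only $O(1)$ sets are the set of core vertices of a Berge-$K_\ell^{(r)}$.
\end{lemma}

\begin{proof}
Otherwise, some of these sets form a sunflower with as many petals as we wish. Let $i$ be the size of its kernel, and fix a Berge clique on each of its sets. Draw an arc from one clique to another if an edge of the first meets the petal of the second. The out-degrees are at most $k\binom\ell r$, so there are $L$ cliques with no arcs between them. An edge that plays an $r$-set not contained in the kernel meets the petal of its own clique, and so it belongs to none of the other $L-1$ cliques. Using the first clique for the $r$-sets inside the kernel, we obtain a Berge-$D_i$, a contradiction.
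\end{proof}

\begin{theorem}\label{theorem lower}
For every $L\geq2$ there is $c>0$ such that
\[
\sat_k(n,\text{Berge-}\mF_L)\geq c\left(n+g(cn)^{r-1}\right).
\]
\end{theorem}

\begin{proof}
Let $\mH$ be Berge-$\mF_L$-saturated on $n$ vertices. By \eqref{eq linear}, we may assume $|E(\mH)|\leq\eta n^{r-1}$, with $\eta$ as in Observation~\ref{observation generic}. Then $\Omega(n^r)$ tuples of vertices occur as $(x_1,\dots,x_r)$ in a Berge-$(F_0-e_0)$ in $\mH$. Fix one such copy for each tuple, and call it the \textbf{extension} of the tuple.

By Lemma~\ref{lemma few cliques}, the extensions embed $V(J)$ in only $O(1)$ ways. So for some constant $\delta>0$, there is a set $\mT$ of at least $\delta n^r$ tuples whose extensions agree on $V(J)$. We consider only these tuples from now on. Identify $V(J)$ with its image, and fix a Berge-$J$, say $\mJ$, with this embedding. At least $\delta n$ vertices occur as $x_r$, and none of them is isolated, so $|E(\mH)|\geq\delta n/k$.

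For $i\in[r-1]$ and a vertex $x$, let $N_i(x)$ be the union of the images of $A_i$ over all extensions with $x_i=x$. We claim that
\begin{equation}\label{eq labels}
|N_i(x)|\leq D:=k(|E(J)|+q+1).
\end{equation}
Suppose not. One extension with $x_i=x$ provides $|E(J)|+1$ edges playing $J$ and $S'+x$. Now repeat the following step $q+1$ times: choose $w\in N_i(x)$ outside all the edges used so far, and use an edge containing $S_i+x+w$. This produces a Berge-$F(G)$ with $G$ a single $(q+1)$-set, which proves \eqref{eq labels}.

Let $\varepsilon>0$ be a small constant and set $m=g(\varepsilon n)-1$, so that $\ex(m)<\varepsilon n$ and $m\to\infty$. Call a vertex \textbf{$i$-popular} if it lies in $N_i(x)$ for more than $Dn/m$ vertices $x$. By \eqref{eq labels}, at most $m$ vertices are $i$-popular. Let $Z_i$ be the set of vertices $x$ for which some extension with $x_i=x$ maps all of $A_i$ to $i$-popular vertices. We next show that
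\begin{equation}\label{eq Z}
|Z_i|=O(\ex(m)+1),
\end{equation}
where the implicit constant does not depend on $\varepsilon$.

For each $x\in Z_i$, choose such an extension. Let $A_x$ be the image of $A_i$, and assign to $x$ the $q+1$ edges that play $S'+x$ and the sets $S_i+x+w$ with $w\in A_x$. Discard those $x$ that are $i$-popular or lie in an edge of $\mJ$. There are at most $m+k|E(J)|$ of them. On the remaining vertices, draw an arc from $x$ to $x'\neq x$ if $x'$ lies in an edge assigned to $x$. Some independent set $I$ contains at least a $1/(2k(q+1)+1)$ fraction of these vertices.

Every edge assigned to $x$ contains $x$. Hence the edges assigned to the vertices of $I$ are all distinct, and none is in $\mJ$. Moreover, the sets $I$, $V(J)$ and $\bigcup_{x\in I}A_x$ are pairwise disjoint. If the multi-hypergraph with edges $A_x$, $x\in I$, contained some $G\in\mG^*$, then $\mH$ would contain a Berge-$F(G)$. Thus the sets $A_x$ are distinct and form a $\mG$-free $q$-graph on at most $m$ vertices. This gives $|I|\leq\ex(m)$, and \eqref{eq Z} follows from \eqref{eq linear}.

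By \eqref{eq Z}, we can choose $\varepsilon$ so that at least $\delta n^r/2$ tuples in $\mT$ have $x_i\notin Z_i$ for all $i\in[r-1]$. In the extension of such a tuple, the image of each $A_i$ contains a vertex $w_i$ that is not $i$-popular. The set $\{w_1,\dots,w_{r-1}\}$ is covered, so there are at most $k^{r-1}|E(\mH)|$ possibilities for $(w_1,\dots,w_{r-1})$. Each $w_i$ leaves at most $Dn/m$ choices for $x_i$. Therefore
\[
\frac{\delta n^r}{2}\leq k^{r-1}|E(\mH)|\left(\frac{Dn}{m}\right)^{r-1}n,
\]
and so $|E(\mH)|=\Omega(g(\varepsilon n)^{r-1})$, as required.
\end{proof}

\section{Upper bound}\label{section upper}

It is easy to build a sparse hypergraph in which almost every missing edge creates a Berge-$F_0$. The difficulty is that the remaining missing edges, which meet the auxiliary vertices of the construction, are far too numerous. In Section~\ref{subsection tools}, we show how a constant number of copies of a construction can take care of each other's auxiliary vertices. We apply this to $\mF_L$ in Section~\ref{subsection construction}, and pass to a saturated hypergraph in Section~\ref{subsection saturated}.

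\subsection{Upper bound tools}\label{subsection tools}

A \textbf{template} is a finite set of \textbf{classes}, together with some $k$-sets of classes, called \textbf{closed patterns}, and some $(k-1)$-sets of classes, called \textbf{open patterns}. A \textbf{copy} of the template is a vertex set partitioned into parts indexed by the classes.

Let $V_1,\dots,V_N$ be disjoint copies inside a vertex set $V$, and let $R_\sigma\subseteq V\setminus V_\sigma$ for $\sigma\in[N]$. Vertices lying in no copy are \textbf{ordinary}. A \textbf{$\sigma$-edge} consists either of one vertex from each class of a closed pattern in $V_\sigma$, or of one vertex from each class of an open pattern in $V_\sigma$ together with one vertex of $R_\sigma$. In particular, a $\sigma$-edge has at most one vertex outside $V_\sigma$. A $d$-set is \textbf{exceptional} if, within a single copy, it meets $d$ classes of a closed pattern or at least $d-1$ classes of an open pattern.

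The proof of the next lemma adapts the random tournament argument of Erd\H{o}s~\cite{E63}.

\begin{lemma}\label{lemma copies}
For every template and every $2\leq d\leq k$, there is $N$ with the following property. For any disjoint copies $V_1,\dots,V_N\subseteq V$, there are sets $R_\sigma\subseteq V\setminus V_\sigma$, each containing all ordinary vertices, such that:
\begin{enumerate}
\item[(a)] for all $\sigma\neq\tau$, at least one of $R_\sigma\cap V_\tau$ and $R_\tau\cap V_\sigma$ is empty;
\item[(b)] for all $\sigma\neq\tau$, every $\tau$-edge has at most $d-1$ vertices in $R_\sigma\cup V_\sigma$;
\item[(c)] if $h\subseteq V$ is a $k$-set and $Y\subseteq h$ is a $d$-set that is not exceptional, then some $\sigma$ has $Y\subseteq R_\sigma$ and $h\cap V_\sigma=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set of classes \textbf{admissible} if it contains at most $d-1$ classes of each closed pattern and at most $d-2$ classes of each open pattern. The empty set is admissible. Let $a$ be the number of admissible sets. Independently for each pair of indices in $[N]$, choose a uniformly random ordering $(\sigma,\tau)$ of the pair and a uniformly random admissible set $B_{\sigma\tau}$, and put $B_{\tau\sigma}=\emptyset$.

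Fix distinct indices $\tau_1,\dots,\tau_k$ and admissible sets $B_1,\dots,B_k$. Each other index $\sigma$ satisfies $B_{\sigma\tau_i}=B_i$ for all $i$ with probability at least $(2a)^{-k}$, and these events are independent. For large $N$,
\[
(Na)^k\left(1-(2a)^{-k}\right)^{N-k}<1,
\]
so we can fix an outcome in which such a $\sigma$ exists for every choice of the $\tau_i$ and $B_i$.

Let $R_\sigma$ consist of the ordinary vertices and, for each $\tau\neq\sigma$, the vertices of $V_\tau$ whose classes lie in $B_{\sigma\tau}$. Then (a) holds by construction, and (b) holds by admissibility. For (c), choose $\tau_1,\dots,\tau_k$ to include all copies that meet $h$, and let $B_i$ be the set of classes of $V_{\tau_i}$ that meet $Y$. Each $B_i$ is admissible since $Y$ is not exceptional, and the corresponding $\sigma$ is as required.
\end{proof}

In both of our applications, some classes will be single vertices, which we call \textbf{hubs}, and the other classes will grow with $n$. Since $N$ depends only on the template and $d$, there are $O(1)$ hubs in total.

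\subsection{A sparse hypergraph avoiding the family}\label{subsection construction}

\begin{construction}\label{construction S}
Let $m=g(n)$. The template has as hubs the vertices of $Q\cup Q'$ and of a further set $C$ of size $k-r+1$. Its other classes are $W_1,\dots,W_{r-1}$, each of size $m$. Choose disjoint $(k-2)$-sets $T_i$ with $S_i\subseteq T_i\subseteq Q\setminus Q'$, and a $(k-1)$-set $T'$ with $S'\subseteq T'\subseteq Q'\setminus Q$. The closed patterns are the $k$-subsets of $Q$, the $k$-subsets of $Q'$, and $C\cup\{W_1,\dots,W_{r-1}\}$. The open patterns are $T'$ and $T_i\cup\{W_i\}$ for $i\in[r-1]$.

Apply Lemma~\ref{lemma copies} with $d=r$ to obtain $N$. Set $L=2\ell N+1$ and $\mF=\mF_L$, noting that these do not depend on $n$. Suppose that $N$ disjoint copies fit in a set of $n$ vertices, and take the sets $R_\sigma$ from the lemma.

In the copy $V_\sigma$, place a $\mG$-free $q$-graph with at least $n$ edges on each $W_i$, and choose an injection $\lambda_{\sigma,i}$ from $R_\sigma$ to its edge set. The $k$-graph $\mS$ consists of the following $\sigma$-edges for each $\sigma\in[N]$:
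\begin{enumerate}
\item all $\sigma$-edges with a closed pattern;
\item the \textbf{tag edges} $T'+x$, for $x\in R_\sigma$;
\item the \textbf{label edges} $T_i+x+w$, for $i\in[r-1]$, $x\in R_\sigma$ and $w\in\lambda_{\sigma,i}(x)$.
\end{enumerate}
\end{construction}

We write $Q_\sigma$ and $Q'_\sigma$ for the sets $Q$ and $Q'$ in the copy $V_\sigma$. Since $\ell\geq k+r$, Hall's theorem matches the $r$-subsets of each of these sets to distinct $k$-subsets containing them. Thus every copy contains a Berge-$J$ whose edges lie inside $Q_\sigma\cup Q'_\sigma$.

\begin{lemma}\label{lemma locate}
The core vertices of any Berge-$K_\ell^{(r)}$ in $\mS$ lie in a single set $Q_\sigma$ or $Q'_\sigma$.
\end{lemma}

\begin{proof}
Let $U$ be the set of core vertices. Since $r\geq3$, every triple in $U$ is covered, and so has two vertices in a common copy. Hence $U$ meets at most two parts of the partition of $V(\mS)$ into copies and single ordinary vertices. So some $V_\sigma$ contains at least $\ell/2=k^2$ vertices of $U$. Any edge containing two of these is a $\sigma$-edge.

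Suppose that $U\not\subseteq V_\sigma$. Then any two vertices of $U\cap V_\sigma$ lie in a common tag edge or label edge. The open patterns are pairwise disjoint, so $U\cap V_\sigma$ lies within one open pattern, with at most one vertex in each class. This gives $k^2\leq k-1$, which is false. Thus $U\subseteq V_\sigma$, and $U$ has at most one vertex in each class.

The patterns containing a given class outside $Q\cup Q'$ involve at most $2k<\ell$ classes in total, so $U\subseteq Q_\sigma\cup Q'_\sigma$. Finally, no edge meets both $Q_\sigma\setminus Q'_\sigma$ and $Q'_\sigma\setminus Q_\sigma$.
\end{proof}

\begin{lemma}\label{lemma free}
The hypergraph $\mS$ is $\BF$-free.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma locate}, at most $2\ell N<L$ vertices are core vertices of a Berge-$K_\ell^{(r)}$, so there is no Berge-$D_i$.

Now consider a Berge copy of $F_0$ or of some $F(G)$, and identify the vertices with their images. By Lemma~\ref{lemma locate}, $Q'$ is mapped onto some $Q'_\sigma$. The image of $Q$ meets $Q'_\sigma$ in exactly one vertex, so it is $Q_\sigma$. All core vertices outside $J$ therefore avoid $Q_\sigma\cup Q'_\sigma$. An edge playing a set $S'+x$ has at least two vertices in $Q'_\sigma\setminus Q_\sigma$ and one vertex outside $Q'_\sigma$. It must be a tag edge of $V_\sigma$, and so $x\in R_\sigma$.

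For $F_0$, this means that the edge playing $e_0$ has $r$ vertices in $R_\sigma$. A $\sigma$-edge has at most one such vertex, and by Lemma~\ref{lemma copies}(b) any other edge has at most $r-1$. So there is no Berge-$F_0$.

For $F(G)$, consider the edge playing $S_1+x_A+w$. If it were a $\tau$-edge with $\tau\neq\sigma$, then $S_1$ would consist of its unique vertex outside $V_\tau$. We would have $S_1\subseteq R_\tau\cap V_\sigma$ and $x_A\in R_\sigma\cap V_\tau$, contrary to Lemma~\ref{lemma copies}(a). So it is a $\sigma$-edge meeting both $Q_\sigma\setminus Q'_\sigma$ and $R_\sigma$, and hence a label edge. Thus $w\in\lambda_{\sigma,i}(x_A)$, where $i$ is the unique index for which $T_i$ contains the image of $S_1$. We conclude that $A\subseteq\lambda_{\sigma,i}(x_A)$ for every edge $A$ of $G$. The sets $\lambda_{\sigma,i}(x)$ are distinct $q$-sets forming a $\mG$-free $q$-graph, so this is impossible for every $G\in\mG^*$.
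\end{proof}

\subsection{Saturated hypergraphs for large \texorpdfstring{$n$}{n}}\label{subsection saturated}

\begin{theorem}\label{theorem upper}
For the family $\mF$ of Construction~\ref{construction S},
\[
\sat_k(n,\BF)=O\left(n+g(n)^{r-1}\right).
\]
\end{theorem}

\begin{proof}
If $N$ copies of the template do not fit in $n$ vertices, then $m=g(n)=\Omega(n)$. Every member of $\mF$ contains $K_\ell^{(r)}$, and so has vertex cover number at least $\ell-r+1\geq k-r+3$. In this case Theorem~\ref{theorem cover} gives the result.

Otherwise, by Lemma~\ref{lemma free}, we can add edges to $\mS$ to obtain a $\BF$-saturated $k$-graph $\mH$. Since $\mS$ has $O(n+m^{r-1})$ edges, it remains to count the added edges. Let $h$ be one of them.

We claim that every $r$-subset of $h$ is exceptional. If $\{x_1,\dots,x_r\}\subseteq h$ is not, then it lies in some $R_\sigma$ by Lemma~\ref{lemma copies}(c). In the copy $V_\sigma$, take $A_i=\lambda_{\sigma,i}(x_i)$ and $z\in C$. The Berge-$J$ in this copy, the tag and label edges at the $x_i$, and the edges $C\cup\{w_1,\dots,w_{r-1}\}$ with $w_i\in A_i$ contain a Berge-$(F_0-e_0)$. With $h$ playing $e_0$, we have a contradiction.

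An exceptional $r$-set that comes from an open pattern has at most two vertices that are not hubs. One that comes from a closed pattern has at most $r-1$ such vertices, and none of them is ordinary. Hence the set $U$ of vertices of $h$ that are not hubs has size at most $r-1$. There are $O(m^{r-1})$ choices of $h$ for which $U$ has no ordinary vertex, and $O(n)$ choices for which $|U|\leq1$.

In the remaining case, $|U|\geq2$ and $U$ contains an ordinary vertex $x$. Choose an $r$-set $Y$ with $U\subseteq Y\subseteq h$. Since $Y$ is exceptional, we have $Y=S+x+w$, where $S\subseteq T_i$ and $w\in W_i$ in some copy $V_\sigma$. In particular, $U=\{x,w\}$. As $x$ is ordinary, $x\in R_\sigma$. If $w\notin\lambda_{\sigma,i}(x)$, then the Berge-$J$ in $V_\sigma$, the tag edge at $x$, the $q$ label edges containing $T_i+x$, and $h$ form a Berge-$F(G)$ with $G$ a single $(q+1)$-set. So $w\in\lambda_{\sigma,i}(x)$, which leaves $O(n)$ choices for $h$.
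\end{proof}

\section{Further results on growth rates}\label{section further}

In this section we prove Theorems~\ref{theorem two} and~\ref{theorem cover}, beginning with the two hypergraphs needed for the former.

\begin{construction}\label{construction two}
Write $\alpha=d/b$ with integers $b\geq2$ and $d\geq b+j+2$, which is possible since $\alpha>1$. Let $r\geq4d+2j$ and $k=r+j$. Let $P$ be the $r$-graph with two edges sharing $r-1$ vertices.

Let $K$ be an ordered set of $r-b-1$ vertices. Let $K_1$ consist of its first $r-d-1$ vertices, and let $K_2=\dots=K_b$ consist of its last $r-d-1$ vertices. Take further vertices $x_i$ for $i\in[r]$, and $w_{i,t}$ for $i\in[d+1]$ and $t\in[b]$. The $r$-graph $F$ has the following edges:
\begin{enumerate}
\item the \textbf{rows} $K\cup\{x_i,w_{i,1},\dots,w_{i,b}\}$, for $i\in[d]$;
\item the \textbf{columns} $K_t\cup\{w_{1,t},\dots,w_{d+1,t}\}$, for $t\in[b]$;
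\item the edge $e_0=\{x_1,\dots,x_r\}$.
\end{enumerate}
\end{construction}

We have $K_1\cup K_2=K$, and all rows and columns contain the set $K^*=K_1\cap K_2$, which has size $r-2d+b-1\geq d$. Note also that a $k$-graph is Berge-$P$-free if and only if every $(r-1)$-set lies in at most one edge.

\begin{proof}[Proof of Theorem~\ref{theorem two}]
Let $\mF=\{F,P\}$.

\textbf{Lower bound.} Let $\mH$ be $\BF$-saturated. Since $\alpha<d$, we may assume that Observation~\ref{observation generic} applies with $t=d$. So $\Omega(n^d)$ tuples occur as $(x_1,\dots,x_d)$ in a Berge-$(F-e_0)$ in $\mH$. There are at most $(k^r|E(\mH)|)^b$ ways to embed the vertices of the columns. This fixes all $r-1$ vertices of row $i$ other than $x_i$. These lie in at most one edge, leaving at most $k$ choices for $x_i$. Hence $|E(\mH)|^b=\Omega(n^d)$.

\textbf{The construction.} Let $p$ be a prime with $n^{1/b}\leq p=O(n^{1/b})$. We use a template whose hubs are the vertices of $K$, and whose other classes $W_{i,t}$ are copies of $\mathbb{F}_p$. Its open and closed patterns are, respectively,
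\[
K\cup\{W_{i,1},\dots,W_{i,b+j}\}\quad(i\in[d]),\qquad
K_t\cup\{W_{1,t},\dots,W_{d+j+1,t}\}\quad(t\in[b]).
\]
Apply Lemma~\ref{lemma copies} with this value of $d$. The $N$ copies fit in $n$ vertices since $b\geq2$. Since $p^b\geq n$, we can assign distinct polynomials $f_x\in\mathbb{F}_p[X]$ of degree less than $b$ to the $n$ vertices $x$. The $k$-graph $\mS$ has the following $\sigma$-edges for each $\sigma$.
\begin{itemize}
\item For $i\in[d]$ and $x\in R_\sigma$, the edge consisting of $K$, $x$, and the element $f_x(t)$ of $W_{i,t}$ for each $t\in[b+j]$.
\item For $t\in[b]$ and each polynomial $f$ of degree less than $d$, the edge consisting of $K_t$ and the element $f(i)$ of $W_{i,t}$ for each $i\in[d+j+1]$.
\end{itemize}
Thus the edges are words of Reed--Solomon codes, and there are $O(n+p^d)=O(n^\alpha)$ of them.

\textbf{There is no Berge-$P$.} We need $|h\setminus h'|\geq j+2$ for distinct edges $h,h'$. Two edges from different copies share at most two vertices, so consider two $\sigma$-edges. If their patterns differ, then one of them uses at least $b+j\geq j+2$ classes that the other does not. If they have the same closed pattern, their polynomials agree in at most $d-1$ of the $d+j+1$ positions. If they have the same open pattern, their polynomials agree in at most $b-1$ of the $b+j$ positions, and their vertices in $R_\sigma$ also differ.

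\textbf{There is no Berge-$F$.} Suppose there is one. The edges playing the rows and columns share $|K^*|\geq3$ vertices, so they are all $\sigma$-edges for one $\sigma$. Hence $x_1,\dots,x_d$ are mapped into $R_\sigma\cup V_\sigma$. By Lemma~\ref{lemma copies}(b), the edge $h$ playing $e_0$ is also a $\sigma$-edge. Every $\sigma$-edge contains the hubs $K^*$ of $V_\sigma$, and has $k-|K^*|$ other vertices. So at least $2|K^*|-k$ vertices of the image of $K^*$ are among these hubs, and thus lie in $h$. They are not in the image of $e_0$, so $2|K^*|-k\leq j$. This rearranges to $r\leq4d+2j-2b+2$, a contradiction.

\textbf{Few edges can be added.} Extend $\mS$ to a $\BF$-saturated $k$-graph, and let $h$ be an added edge. Suppose some $d$-set $\{x_1,\dots,x_d\}\subseteq h$ is not exceptional. By Lemma~\ref{lemma copies}(c), it lies in some $R_\sigma$ with $h\cap V_\sigma=\emptyset$. Let the $\sigma$-edge given by $i$ and $x_i$ play row $i$. For each $t\in[b]$, interpolation gives a polynomial $f$ of degree less than $d$ with $f(i)=f_{x_i}(t)$ for all $i\in[d]$, and its $\sigma$-edge can play column $t$. All core vertices so far, other than $x_1,\dots,x_d$, lie in $V_\sigma$. Hence $h$ can play $e_0$, a contradiction.

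So every $d$-subset of $h$ is exceptional. In particular, $h$ has at most one ordinary vertex. Let $U$ be the set of vertices of $h$ that are not hubs. We claim that $|U|\leq d+j+1$, and we may assume that $|U|\geq d$. An open pattern has only $b+j<d-1$ classes that are not hubs, so every $d$-subset of $U$ meets $d$ classes of a closed pattern. Each class $W_{i,t}$ belongs to at most one closed pattern. Thus all vertices of $U$ lie in distinct classes of one closed pattern in one copy, which proves the claim.

It follows that we can delete $j+1$ vertices from $h$ to leave an $(r-1)$-set with no ordinary vertex and with at most $d$ vertices that are not hubs. There are $O(p^d)=O(n^\alpha)$ such sets, and each lies in at most one edge. This completes the proof.
\end{proof}

For Theorem~\ref{theorem cover}, we use an ordered greedy construction in the spirit of Pikhurko's proof~\cite{P99} of \eqref{eq pikhurko}. The additional point is that it has few cliques, and not only few edges.

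\begin{proof}[Proof of Theorem~\ref{theorem cover}]
Let $v$ be the largest order of a member of $\mF$, and let $s=k-r+2$. For $B\subseteq[n]$ with $|B|\leq r$, let $X(B)$ be the family of $r$-subsets of $[n]$ whose $|B|$ smallest elements form $B$. Starting with the empty $r$-graph, process these sets $B$ in nondecreasing order of $\max B$, where $\max\emptyset=0$. If adding all of $X(B)$ keeps the current $r$-graph $\mF$-free, do so and call $B$ \textbf{accepted}. Otherwise call $B$ \textbf{rejected}.

The final $r$-graph $G$ is $\mF$-saturated, and its edges are exactly the accepted $r$-sets. The empty set is rejected. The sets $\{1\},\dots,\{s\}$ are accepted, since $\beta(F)>s$ for all $F\in\mF$. So $G$ contains every $r$-set that meets $[s]$.

For a rejected set $B$ with $|B|<r$, let $\Phi(B)$ be the set of $y>\max B$ such that $B+y$ is accepted. We claim that $|\Phi(B)|<v$. When $B$ was processed, the union of $X(B)$ with the current $r$-graph contained some $F\in\mF$. This union is invariant under all permutations of the vertices greater than $\max B$. If $|\Phi(B)|\geq v$, we may therefore move the copy of $F$ so that its vertices greater than $\max B$ all lie in $\Phi(B)$. Each of its edges in $X(B)$ then lies in $X(B+y)$ for some $y\in\Phi(B)$. So $F\subseteq G$, a contradiction.

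Let $\mH$ consist of the $k$-sets all of whose $r$-subsets are edges of $G$. Then $\mH$ is $\BF$-free. Call a vertex $y$ of an edge $h\in E(\mH)$ \textbf{forced} if $y\in\Phi(B)$ for some rejected $B\subseteq h$ with $|B|<r$. Every $r$-subset of $h$ contains a forced vertex, namely the last vertex of its shortest accepted initial segment. So at most $r-1$ vertices of $h$ are not forced. If we choose the vertices of $h$ in increasing order, there are $O(1)$ choices for each forced vertex. Hence $|E(\mH)|=O(n^{r-1})$.

It remains to show that $\mH$ is saturated. This is clear if $k=r$, so let $k>r$. A non-edge $h$ of $\mH$ contains a non-edge $e$ of $G$, and $G+e$ contains a copy of some $F\in\mF$ using $e$. Let $h$ play $e$, and assign edges of $\mH$ to the other edges $f$ of this copy as follows. If $f\cap[s]=\emptyset$, use $f\cup[k-r]$. If $f\cap[s]=\{i\}$, use $(f\cup[s])\setminus\{i+1\}$, where $i+1$ is taken modulo $s$. These are distinct edges of $\mH$.

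Finally, suppose $|f\cap[s]|\geq2$. For every $y\notin f\cup[s]$, the set $f+y$ extends to a $k$-set with at most $r-1$ vertices outside $[s]$, and every such $k$-set is an edge of $\mH$. So $f$ lies in $\Omega(n)$ edges of $\mH$, and we can choose an unused one. This gives a Berge-$F$ in $\mH+h$.
\end{proof}

\section{Concluding remarks}\label{section conclusion}

By Observation~\ref{observation gap} and Theorems~\ref{theorem main} and~\ref{theorem cover}, the positive rational exponents of $\sat_k(n,\BF)$, over finite families of $r$-graphs with vertex cover numbers at least $k-r+3$, are exactly the rationals in $[1,r-1]$. We do not know whether a family with smaller cover number can have a larger exponent when $k>r$. In particular, Conjecture~\ref{conjecture EGMT} remains open for hypergraphs $F$ with $\beta(F)\leq k-r+2$.

The second hypergraph in Theorem~\ref{theorem two} has only two edges, but our lower bound depends on it, since it is what prevents many vertices from using the same row. We have not found a way to remove it.

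\begin{problem}
Is every rational $\alpha>1$ the exponent of $\sat_k(n,\text{Berge-}F)$ for a single $r$-graph $F$ and some $k\geq r$?
\end{problem}

\end{document}
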